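\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calU}{\mathcal U}
\newcommand{\dint}{\,{\rm d}}

\begin{document}

\title{A short proof of the Berry-Esseen bound\\ for the inhomogeneous Curie-Weiss model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dommers and Eichelsbacher proved that, away from the critical line, the normalized sum of spins in the inhomogeneous Curie-Weiss model is within Kolmogorov distance $C/\sqrt n$ of a standard normal variable. We give a short proof of their theorem. The spins are independent given one auxiliary variable, so the classical Berry-Esseen theorem applies conditionally. A tangent-line inequality for $\log\cosh$ and Jensen's inequality then give a global Gaussian bound on the density of that variable, which is enough to remove the conditioning. The constant is explicit. The proof also shows that, in a nonzero field, two moments of the weights suffice instead of three.
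\end{abstract}

\section{Introduction, model and main results}

The inhomogeneous Curie-Weiss model (ICW) is an Ising model on the complete graph whose coupling matrix has rank one. Giardin\`a, Giberti, van der Hofstad and Prioriello~\cite{GGHP} were led to it by averaging the Ising model over a generalized random graph, and they proved a central limit theorem for the sum of spins. The critical behavior was determined in~\cite{DGGHP}.

For the homogeneous model, rates of convergence were obtained by Stein's method of exchangeable pairs in~\cite{CS,EL}. Dommers and Eichelsbacher~\cite{DE} proved the rate $n^{-1/2}$ for the ICW with external field. Since the sum of spins does not satisfy a closed regression equation in this model, they developed a version of Stein's method for marginals of unbounded random vectors and applied it to the sum and the weighted sum of the spins together.

In this paper, we derive their theorem from the Berry-Esseen theorem for independent summands. We start from the Hubbard-Stratonovich transform, a standard tool for Curie-Weiss models~\cite{EN,GGHP}, which writes the Gibbs measure as a mixture of product measures. The idea of applying the classical Berry-Esseen theorem inside such a mixture is taken from Barhoumi-Andr\'eani, Butzek and Eichelsbacher~\cite{BBE}, who treat equal weights and zero field. The difficulty for the ICW is to control the mixing density uniformly in $n$: it depends on all the weights, and at low temperature it need not be log-concave. We do this in a few lines by reading the fixed point equation of the model as the normalization of a probability vector.

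The remainder of this section contains the definitions, the results and a comparison with earlier proofs. Section~\ref{sec-mixture} proves a general bound for mixtures, and Section~\ref{sec-ICW} checks its hypotheses for the ICW.

\subsection{The inhomogeneous Curie-Weiss model}

Let $w_1,\ldots,w_n$ be positive weights, and let $W_n$ be the weight of a uniformly chosen vertex of $[n]=\{1,\ldots,n\}$. Sums over $i$ run over $[n]$. The assumptions on the weights are those of~\cite{DE}.

\begin{condition}[Weight regularity]\label{cond}
For some random variable $W$ with $\expec[W]>0$, as $n\to\infty$,
\begin{enumerate}[(i)]
\item $W_n$ converges to $W$ in distribution,
\item $\expec[W_n^2]\to\expec[W^2]<\infty$,
\item $\expec[W_n^3]\to\expec[W^3]<\infty$.
\end{enumerate}
\end{condition}

\begin{definition}[Inhomogeneous Curie-Weiss model]
For $\beta\ge0$ and $h\in\bbR$, the ICW is the probability measure on $\{-1,1\}^n$ given by
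\[
\mu_n(\sigma)\propto\exp\biggl(\frac1{2n}\Bigl(\sum_i a_i\sigma_i\Bigr)^2+h\sum_i\sigma_i\biggr),
\qquad\text{where}\quad a_i=\sqrt{\frac{\beta}{\expec[W_n]}}\,w_i .
\]
\end{definition}

With $\beta_c=\expec[W]/\expec[W^2]$, the uniqueness regime is
\[
\calU=\{(\beta,h):\beta\ge0,\ h\ne0\}\cup\{(\beta,0):0<\beta<\beta_c\}.
\]
The centering and scaling are defined through the fixed point equation
\begin{equation}\label{eq-fixed}
x_n^*=\frac1n\sum_i a_i\tanh(a_ix_n^*+h).
\end{equation}
If $\beta=0$ or $h=0$, we take $x_n^*=0$. Otherwise, $x_n^*$ is the solution that has the sign of $h$. There is exactly one: for $h>0$ the right-hand side, as a function of $x_n^*\ge0$, is bounded, concave and positive at $0$, and the case $h<0$ is symmetric. Put $u_i=a_ix_n^*+h$, $t_i=\tanh u_i$, and
\[
v_n=\frac1n\sum_i(1-t_i^2),\qquad
b_n=\frac1n\sum_i a_i(1-t_i^2),\qquad
\gamma_n=1-\frac1n\sum_i a_i^2(1-t_i^2).
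\]
In this notation, the finite size magnetization and susceptibility of~\cite{DE} are
\[
M_n=\frac1n\sum_i t_i,\qquad \chi_n=v_n+\frac{b_n^2}{\gamma_n}.
\]
Our constants will be expressed in terms of
\[
\theta_n=\frac1n\sum_i a_i^2=\beta\,\frac{\expec[W_n^2]}{\expec[W_n]},
\qquad
\kappa_n=\begin{cases}1-\theta_n&\text{if }h=0,\\[2pt]
|h|/(|h|+\theta_n)&\text{if }h\ne0.\end{cases}
\]

\subsection{Main results}

Write $d_K(X,X')=\sup_z|\prob(X\le z)-\prob(X'\le z)|$, and let $Z$ be a standard normal variable with distribution function $\Phi$. The first two assertions below form the main theorem of~\cite{DE}.

\begin{theorem}[Berry-Esseen bound for the ICW]\label{thm-main}
Let $(\beta,h)\in\calU$, let $\sigma$ have law $\mu_n$, and set
\[
m_n=\frac1n\sum_i\sigma_i,\qquad X_n=\sqrt n\,\frac{m_n-M_n}{\sqrt{\chi_n}}.
\]
If Condition~\ref{cond}(i)--(iii) holds, then
\begin{equation}\label{eq-BE}
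d_K(X_n,Z)\le\frac{C}{\sqrt n},
\end{equation}
where $C<\infty$ depends only on $\beta$, $h$ and the weight sequence. If only (i)--(ii) are assumed, then $d_K(X_n,Z)\to0$. More precisely, for any $n$ and any weights with $\kappa_n>0$, we have $0<\chi_n<\infty$ and
\begin{equation}\label{eq-explicit}
d_K(X_n,Z)\le\frac{8\,e^{2(\theta_n+|h|)}}{\kappa_n^2\,\sqrt n}
\biggl(1+\Bigl(\frac{\beta}{\expec[W_n]}\Bigr)^{3/2}\expec[W_n^3]\biggr).
\end{equation}
\end{theorem}

For $h=0$ there may be finitely many $n$ with $\kappa_n\le0$, and for these $\chi_n$ need not be a positive number. The bound~\eqref{eq-BE} is meant for all $n$ for which $X_n$ is defined.

We prove Theorem~\ref{thm-main} in Section~\ref{sec-ICW} using the following result. It says that a sum of conditionally independent variables is nearly normal if the mixing variable is nearly normal, the conditional mean is nearly linear and the conditional variance is nearly constant.

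\begin{theorem}[Normal approximation of mixtures]\label{thm-mixture}
Let $\kappa,v\in(0,1]$, $\delta>0$ and $b,\gamma\in\bbR$. Let $Y$ have a density proportional to $e^{-g}$, where
\begin{equation}\label{eq-sandwich}
\kappa y^2/2\le g(y)\le y^2/2\qquad\text{for all }y\in\bbR.
\end{equation}
Suppose that, given $Y=y$, the variable $S$ has mean $B(y)$ and variance $V(y)$, and is a sum of $n$ independent variables, each within $2\delta$ of its mean. Suppose also that, for all $y\in\bbR$,
\begin{equation}\label{eq-taylor}
|g(y)-\gamma y^2/2|\le\delta|y|^3,\qquad
|B(y)-by|\le\delta y^2,\qquad
|V(y)-v|\le\delta|y|.
\end{equation}
Then $\gamma\ge\kappa$ and
\[
d_K\biggl(\frac{S}{\sqrt{v+b^2/\gamma}},Z\biggr)\le\frac{8\delta}{v\kappa^2}.
\]
\end{theorem}

\subsection{Discussion}

\paragraph{Comparison with the original proof.}
The proof in~\cite{DE} consists of a new Stein bound, a two-dimensional regression equation and estimates for sixteen error terms. These estimates rest on two auxiliary central limit theorems with convergence of moments, which in turn use the Hubbard-Stratonovich transform, a Laplace expansion and the convergence of second derivatives of the pressure. Of these ingredients we keep only the transform. We need no moment bounds under $\mu_n$ and no limits of $x_n^*$, $\chi_n$ or the pressure. Apart from calculus and elementary probability, the only result we quote is the classical inequality~\eqref{eq-classical}.

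\paragraph{Other related proofs.}
We know of no proof of the full theorem besides that of~\cite{DE}. The closest in method is~\cite{BBE}, and Theorem~\ref{thm-mixture} is a version of the argument used there in the Gaussian regime. For equal weights and $\beta<1$, Eichelsbacher~\cite{Eic} recently gave a short derivation of~\eqref{eq-BE} from the Stein bound of~\cite{DE}. He also estimates the mean and variance using a global Gaussian bound on the mixing density, which in that range follows from convexity. Lee, Deb and Mukherjee~\cite{LDM} treat much more general couplings, under a high-temperature assumption and for linear statistics along approximate eigenvectors.

\paragraph{The inequality for $\log\cosh$.}
The upper bound in~\eqref{eq-KS} below is the inequality of Kearns and Saul~\cite{KS}; see also~\cite{BK}. The tangent-line proof that we include is the one behind the variational bound of Jaakkola and Jordan~\cite{JJ}. What we add is its combination with the fixed point equation in Lemma~\ref{lem-sandwich}, which covers all temperatures at once when $h\ne0$.

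\paragraph{The third moment of the weights.}
Condition~\ref{cond}(iii) enters in a single Taylor remainder. Remark~\ref{rem-second} shows that, for $h\ne0$, the bound~\eqref{eq-BE} holds without it.

\section{Mixtures, proof of Theorem~\ref{thm-mixture}}\label{sec-mixture}

The classical Berry-Esseen theorem~\cite{Ess} states that, if $\xi_1,\ldots,\xi_n$ are independent and centered with $s^2=\sum_i\expec[\xi_i^2]\in(0,\infty)$, then
\begin{equation}\label{eq-classical}
d_K\Bigl(\frac1s\sum_i\xi_i,Z\Bigr)\le\frac{C_0}{s^3}\sum_i\expec|\xi_i|^3 .
\end{equation}
One may take $C_0=1$, and even $C_0=0.56$~\cite{She}. In particular, the distance is at most $2\delta/s$ if $|\xi_i|\le2\delta$ for all $i$.

\begin{proof}[Proof of Theorem~\ref{thm-mixture}]
Dividing~\eqref{eq-sandwich} by $y^2$ and letting $y\to0$ gives $\gamma\ge\kappa$, by~\eqref{eq-taylor}. Fix $z\in\bbR$ and put
\[
F(y)=\prob(S\le z\mid Y=y),\qquad
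F_0(y)=\Phi\Bigl(\frac{z-by}{\sqrt v}\Bigr),\qquad
p=\Phi\Bigl(\frac{z}{\sqrt{v+b^2/\gamma}}\Bigr).
\]
We first show that, for all $y$,
\begin{equation}\label{eq-conditional}
|F(y)-F_0(y)|\le\frac\delta v\,(3+2|y|+y^2).
\end{equation}
This is trivial if $2\delta|y|>v$. Otherwise $V(y)\ge v/2$, and~\eqref{eq-classical} gives
\[
\biggl|F(y)-\Phi\Bigl(\frac{z-B(y)}{\sqrt{V(y)}}\Bigr)\biggr|\le\frac{2\delta}{\sqrt{v/2}}\le\frac{3\delta}v .
\]
Replacing $V(y)$ by $v$ costs at most $\delta|y|/v$, because $|\partial_q\Phi(x/\sqrt q)|\le1/(2q)\le1/v$ for $q\ge v/2$. Then replacing $B(y)$ by $by$ costs at most $\delta y^2/\sqrt v\le\delta y^2/v$, because $\Phi$ is $1$-Lipschitz. This proves~\eqref{eq-conditional}.

Since a sum of independent normal variables is normal, $\int(F_0-p)e^{-\gamma y^2/2}\dint y=0$. Hence
\[
\bigl(\prob(S\le z)-p\bigr)\int e^{-g}\dint y
=\int(F-p)\bigl(e^{-g}-e^{-\gamma y^2/2}\bigr)\dint y+\int(F-F_0)\,e^{-\gamma y^2/2}\dint y .
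\]
Here $|F-p|\le1$, and $\int e^{-g}\dint y\ge\sqrt{2\pi}$ by~\eqref{eq-sandwich}. Both $g(y)$ and $\gamma y^2/2$ are at least $\kappa y^2/2$, so the mean value theorem and~\eqref{eq-taylor} give $|e^{-g(y)}-e^{-\gamma y^2/2}|\le\delta|y|^3e^{-\kappa y^2/2}$. Together with~\eqref{eq-conditional} and $\kappa,v\le1$, this yields
\begin{align*}
|\prob(S\le z)-p|
&\le\frac{\delta}{v\sqrt{2\pi}}\int\bigl(3+2|y|+y^2+|y|^3\bigr)e^{-\kappa y^2/2}\dint y\\
&\le\frac{\delta}{v\kappa^2}\,\expec\bigl[3+2|Z|+Z^2+|Z|^3\bigr]\le\frac{8\delta}{v\kappa^2}.\qedhere
\end{align*}
\end{proof}

\section{Berry-Esseen bound for the ICW, proof of Theorem~\ref{thm-main}}\label{sec-ICW}

We apply Theorem~\ref{thm-mixture} to
\[
S=\sqrt n\,(m_n-M_n)=\frac1{\sqrt n}\sum_i(\sigma_i-t_i).
\]
We construct $Y$ in Section~\ref{sec-aux}, verify~\eqref{eq-sandwich} in Section~\ref{sec-gauss} and verify~\eqref{eq-taylor} in Section~\ref{sec-errors}.

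\subsection{The auxiliary variable}\label{sec-aux}

Let $T=n^{-1/2}\sum_i a_i\sigma_i$ and, with $Z$ independent of $\sigma$, let $Y=T+Z-\sqrt n\,x_n^*$. Write
\[
R(u,s)=\log\cosh(u+s)-\log\cosh u-s\tanh u .
\]

\begin{lemma}[Hubbard-Stratonovich transform]\label{lem-HS}
Given $Y=y$, the spins are independent and $\sigma_i$ has mean $\tanh(u_i+a_iy/\sqrt n)$. The density of $Y$ is proportional to $e^{-g}$, where
\[
g(y)=\frac{y^2}2-\sum_i R\Bigl(u_i,\frac{a_iy}{\sqrt n}\Bigr).
\]
\end{lemma}

\begin{proof}
The joint density of $(\sigma,Y)$ is proportional to
\[
\exp\Bigl(\frac{T^2}2+h\sum_i\sigma_i-\frac{(y+\sqrt n\,x_n^*-T)^2}2\Bigr)
=e^{-(y+\sqrt n\,x_n^*)^2/2}\prod_i e^{(u_i+a_iy/\sqrt n)\sigma_i}.
\]
The product form gives the first claim. For the second, sum over $\sigma$ and use that $y\sqrt n\,x_n^*=\sum_i t_ia_iy/\sqrt n$ by~\eqref{eq-fixed}.
\end{proof}

\subsection{Gaussian bounds on the mixing density}\label{sec-gauss}

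\begin{lemma}\label{lem-sandwich}
For all $y\in\bbR$, we have $\kappa_ny^2/2\le g(y)\le y^2/2$.
\end{lemma}

\begin{proof}
Let $r(u)=\tanh(u)/u$, with $r(0)=1$. The function $q\mapsto\log\cosh\sqrt q$ is concave on $[0,\infty)$, since its derivative $r(\sqrt q)/2$ is decreasing. Bounding its value at $(u+s)^2$ by its tangent at $u^2$ gives $\log\cosh(u+s)-\log\cosh u\le r(u)(2us+s^2)/2$. Thus
\begin{equation}\label{eq-KS}
0\le R(u,s)\le r(u)s^2/2,
\end{equation}
where the lower bound is the convexity of $\log\cosh$. It follows that
\[
(1-\rho)\,y^2/2\le g(y)\le y^2/2,\qquad\text{with}\quad\rho=\frac1n\sum_i a_i^2\,r(u_i).
\]
If $h=0$ or $\beta=0$, then $\rho=\theta_n=1-\kappa_n$. Otherwise we may assume that $h>0$, as $\rho$ is even in $h$. By~\eqref{eq-fixed}, the positive numbers $p_i=a_it_i/(nx_n^*)$ sum to one. Moreover, $\sum_ip_ia_ix_n^*=\frac1n\sum_ia_i^2t_i\le\theta_n$. Since $x\mapsto x/(x+h)$ is concave and increasing on $[0,\infty)$, Jensen's inequality gives
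\[
\rho=\sum_i p_i\,\frac{a_ix_n^*}{a_ix_n^*+h}\le\frac{\theta_n}{\theta_n+h}=1-\kappa_n.\qedhere
\]
\end{proof}

\subsection{Bounds on the Taylor remainders}\label{sec-errors}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that $\kappa_n>0$. By Lemma~\ref{lem-HS} and $\tanh'=1-\tanh^2$, the conditional mean and variance of $S$ are
\[
B(y)=\frac1{\sqrt n}\sum_i\Bigl(\tanh\Bigl(u_i+\frac{a_iy}{\sqrt n}\Bigr)-t_i\Bigr),\qquad
V(y)=\frac1n\sum_i\tanh'\Bigl(u_i+\frac{a_iy}{\sqrt n}\Bigr).
\]
We have $g(0)=g'(0)=B(0)=0$, $g''(0)=\gamma_n$, $B'(0)=b_n$ and $V(0)=v_n\in(0,1]$. Since $|\tanh''|\le1$,
\begin{equation}\label{eq-derivatives}
|g'''|\le n^{-3/2}\sum_i a_i^3,\qquad
|B''|\le n^{-3/2}\sum_i a_i^2,\qquad
|V'|\le n^{-3/2}\sum_i a_i .
\end{equation}
All three are at most $\delta=n^{-3/2}\sum_i(1+a_i^3)$, so Taylor's theorem gives~\eqref{eq-taylor} with $(\gamma,b,v)=(\gamma_n,b_n,v_n)$. Each summand of $S$ is within $2/\sqrt n\le2\delta$ of its conditional mean. By Lemma~\ref{lem-sandwich} and Theorem~\ref{thm-mixture}, we conclude that $\gamma_n\ge\kappa_n$, hence $0<\chi_n<\infty$, and that
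\[
d_K(X_n,Z)\le\frac{8\delta}{v_n\kappa_n^2}.
\]
To bound $v_n$, note that $|x_n^*|\le\frac1n\sum_ia_i\le\sqrt{\theta_n}$ by~\eqref{eq-fixed}, so that $\frac1n\sum_i|u_i|\le\theta_n+|h|$. As $1-t_i^2=(\cosh u_i)^{-2}\ge e^{-2|u_i|}$, Jensen's inequality gives $v_n\ge e^{-2(\theta_n+|h|)}$. This proves~\eqref{eq-explicit}.

Now assume Condition~\ref{cond}(i)--(ii). Then $(W_n^2)$ is uniformly integrable, $\expec[W_n]\to\expec[W]>0$ and $\theta_n\to\beta/\beta_c$. For $(\beta,h)\in\calU$, the sequence $\kappa_n$ therefore has a positive limit, and~\eqref{eq-explicit} gives
\[
d_K(X_n,Z)\le C'\,\frac{1+\expec[W_n^3]}{\sqrt n}
\]
with $C'$ independent of $n$. The finitely many $n$ with $\kappa_n\le0$ are covered by enlarging $C'$, since $d_K\le1$. Under~(iii), this is~\eqref{eq-BE}. Without~(iii), we use $W_n^2\le n\expec[W_n^2]$ to get, for every $K>0$,
\[
\frac{\expec[W_n^3]}{\sqrt n}\le\frac{K^3}{\sqrt n}+\sqrt{\expec[W_n^2]}\;\expec\bigl[W_n^2\mathbf 1_{\{W_n>K\}}\bigr].
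\]
Letting $n\to\infty$ and then $K\to\infty$ shows that $d_K(X_n,Z)\to0$.
\end{proof}

We end with a strengthening that is not needed for Theorem~\ref{thm-main}.

\begin{remark}\label{rem-second}
For $h\ne0$, the bound~\eqref{eq-BE} holds under Condition~\ref{cond}(i)--(ii) alone. For $\beta=0$ this is contained in~\eqref{eq-explicit}, so by symmetry let $\beta,h>0$. Put $y_0=\sqrt n\,x_n^*$. If $|y|\le y_0/2$, then $u_i+a_iy/\sqrt n\ge a_ix_n^*/2$. Since $|\tanh''u|\le2/(1+u^2)\le1/|u|$, it follows that $|g'''(y)|\le2\theta_n/y_0$ on this interval. If $|y|>y_0/2$, then $|g(y)-\gamma_ny^2/2|\le y^2/2\le|y|^3/y_0$, because both terms lie in $[0,y^2/2]$. Together with the last two bounds in~\eqref{eq-derivatives}, this shows that the proof above also works with
\[
\delta=\frac{1+\theta_n}{\sqrt n}\Bigl(1+\frac1{x_n^*}\Bigr).
\]
This is $O(n^{-1/2})$, as $x_n^*\ge\sqrt{\beta\,\expec[W_n]}\,\tanh h$ by~\eqref{eq-fixed}.
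\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BBE}
Y.~Barhoumi-Andr\'eani, M.~Butzek and P.~Eichelsbacher.
A surrogate by exchangeability approach to the Curie-Weiss model.
arXiv:2305.06872.

\bibitem{BK}
D.~Berend and A.~Kontorovich.
On the concentration of the missing mass.
\emph{Electron. Commun. Probab.} 18, no.~3, 2013.

\bibitem{CS}
S.~Chatterjee and Q.-M.~Shao.
Nonnormal approximation by Stein's method of exchangeable pairs with application to the Curie-Weiss model.
\emph{Ann. Appl. Probab.} 21:464--483, 2011.

\bibitem{DE}
S.~Dommers and P.~Eichelsbacher.
Berry-Esseen bounds in the inhomogeneous Curie-Weiss model with external field.
\emph{Stochastic Process. Appl.} 130:605--629, 2020. arXiv:1809.10173.

\bibitem{DGGHP}
S.~Dommers, C.~Giardin\`a, C.~Giberti, R.~van der Hofstad and M.~L.~Prioriello.
Ising critical behavior of inhomogeneous Curie-Weiss models and annealed random graphs.
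\emph{Comm. Math. Phys.} 348:221--263, 2016.

\bibitem{Eic}
P.~Eichelsbacher.
Stein's method for the annealed dilute Curie-Weiss model: Berry-Esseen bounds and a critical crossover.
arXiv:2611.35794.

\bibitem{EL}
P.~Eichelsbacher and M.~L\"owe.
Stein's method for dependent random variables occurring in statistical mechanics.
\emph{Electron. J. Probab.} 15:962--988, 2010.

\bibitem{EN}
R.~S.~Ellis and C.~M.~Newman.
Limit theorems for sums of dependent random variables occurring in statistical mechanics.
\emph{Z. Wahrsch. Verw. Gebiete} 44:117--139, 1978.

\bibitem{Ess}
C.-G.~Esseen.
On the Liapounoff limit of error in the theory of probability.
\emph{Ark. Mat. Astr. Fys.} 28A, no.~9, 1942.

\bibitem{GGHP}
C.~Giardin\`a, C.~Giberti, R.~van der Hofstad and M.~L.~Prioriello.
Annealed central limit theorems for the Ising model on random graphs.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 13:121--161, 2016.

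\bibitem{JJ}
T.~S.~Jaakkola and M.~I.~Jordan.
Bayesian parameter estimation via variational methods.
\emph{Stat. Comput.} 10:25--37, 2000.

\bibitem{KS}
M.~Kearns and L.~Saul.
Large deviation methods for approximate probabilistic inference.
In \emph{Proc. 14th Conference on Uncertainty in Artificial Intelligence}, 311--319, 1998.

\bibitem{LDM}
S.~Lee, N.~Deb and S.~Mukherjee.
Fluctuations in random field Ising models.
arXiv:2503.21152.

\bibitem{She}
I.~G.~Shevtsova.
An improvement of convergence rate estimates in the Lyapunov theorem.
\emph{Dokl. Math.} 82:862--864, 2010.

\end{thebibliography}

\end{document}
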